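\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\head}{\mathsf{head}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cat}{{}^\frown}

\title{Infinite Menger theorem with unit capacities\\ on a tree of directed cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the edge version of the infinite Menger theorem of Aharoni and Berger. Let $D$ be a digraph of arbitrary cardinality with vertices $s\neq t$, and let $D-s-t$ be mapped to an oriented tree so that the edges lying over each arc of the tree form a directed cut. We show that there is a system $\mathcal{P}$ of edge-disjoint $s\rightarrow t$ paths using at most one edge from each of these cuts, and a set $C$ of one edge from each element of $\mathcal{P}$, such that $C$ together with the cuts it meets covers all the $s\rightarrow t$ paths. A consequence is a multicommodity max-flow min-cut theorem: every family of finite directed paths in an oriented tree has the K\H{o}nig property. This answers a question of Aharoni on infinite hypergraphs for $0/1$ network matrices with finite columns. The weighted version fails already for the weights $1$ and $2$.
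\end{abstract}

\section{Notation}

We work in ZFC. The letters $\beta,\gamma,\delta,\lambda,\theta$ stand for ordinals. We abbreviate $H\cup\{h\}$ by $H+h$ and $H\setminus\{h\}$ by $H-h$. The symbol $\cat$ denotes concatenation of well-ordered sequences.

Digraphs may have any cardinality and parallel edges. An edge $e$ goes from $\tail(e)$ to $\head(e)$. It \emph{leaves} a vertex set $Y$ if $\tail(e)\in Y$ and $\head(e)\notin Y$. Paths are finite and directed, and an edge set \emph{covers} a path if it contains one of its edges. For a set $\mathcal{P}$ of paths, $A(\mathcal{P})$ is the union of their edge sets, while $A_{first}(\mathcal{P})$ and $A_{last}(\mathcal{P})$ are the sets of their first and last edges.

An \emph{oriented tree} is a digraph whose underlying graph is a tree. We call its vertices \emph{nodes} and its edges \emph{arcs}.

\section{Introduction}

Erd\H{o}s conjectured that Menger's theorem extends to infinite digraphs in a structural form. Aharoni proved this for bipartite graphs \cite{konig} and for countable digraphs \cite{countable}. The general case is the following theorem, which we quote in its edge version.

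\begin{thm}[Aharoni and Berger \cite{ab}]\label{AB}
For any digraph $D$ with vertices $s\neq t$ there is a system $\mathcal{P}$ of edge-disjoint $s\rightarrow t$ paths and a set $C$, consisting of one edge from each element of $\mathcal{P}$, that covers all the $s\rightarrow t$ paths.
\end{thm}

Let $Z$ be the set of vertices reachable from $s$ in $D-C$. Then $t\notin Z$, every edge leaving $Z$ is in $A(\mathcal{P})$, and each path in $\mathcal{P}$ leaves $Z$ exactly once. We will use the theorem in this form.

It is natural to ask which further constraints can be imposed on $\mathcal{P}$. Jo\'o \cite{joo} showed that in a countable digraph one may require $A(\mathcal{P})$ to be independent in a direct sum of finitary matroids, each living on the ingoing edges of one vertex. The cover is then the span of $C$. He later proved Nash-Williams' matroid intersection conjecture for countable finitary matroids \cite{joo2}. In \cite{joo}, each constraint involves edges with a common head. We consider constraints on whole cuts, in digraphs of any size.

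Let $D=(V,A)$ be a digraph with $s\neq t\in V$ and let $T$ be an oriented tree. A \emph{layout} is a map $\varphi$ from $V\setminus\{s,t\}$ to the nodes of $T$ such that for every edge $e$ of $D-s-t$ either $\varphi(\tail(e))=\varphi(\head(e))$, or $T$ has an arc $k$ from $\varphi(\tail(e))$ to $\varphi(\head(e))$. In the second case $e$ belongs to the \emph{bundle} $A_k$. Thus the nonempty bundles are pairwise disjoint, non-crossing directed cuts of $D-s-t$. Let $\mathcal{M}_\varphi$ be the matroid on $A$ whose independent sets are the sets with at most one edge from each bundle. Then $\spn(C)$ is the union of $C$ and the bundles that meet $C$.

\begin{thm}\label{main}
Let $D$ be a digraph with vertices $s\neq t$ and let $\varphi$ be a layout. Then there is a system $\mathcal{P}$ of edge-disjoint $s\rightarrow t$ paths for which $A(\mathcal{P})$ is $\mathcal{M}_\varphi$-independent, and a set $C$, consisting of one edge from each element of $\mathcal{P}$, for which $\spn(C)$ covers all the $s\rightarrow t$ paths.
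\end{thm}

If $T$ has a single node, this is Theorem~\ref{AB}. For finite $D$ it follows from the duality theorem for minimum cost circulations. One cannot reduce it to Theorem~\ref{AB} by routing each bundle through one new edge, since a path could then enter a bundle along one of its edges and exit along another. In fact Theorem~\ref{main} contains a statement about arbitrarily many commodities.

\begin{cor}\label{trees}
Let $\mathcal{Q}$ be a family of nontrivial paths in an oriented tree $T$. Then there is a subfamily $\mathcal{P}$ of arc-disjoint paths and a set $C$, consisting of one arc from each element of $\mathcal{P}$, that covers all the paths in $\mathcal{Q}$.
\end{cor}

\begin{proof}
Take disjoint copies of the paths in $\mathcal{Q}$. Add an edge from a new vertex $s$ to the first vertex of each copy, and an edge from the last vertex of each copy to a new vertex $t$. Apply Theorem~\ref{main} to the natural layout. A chosen edge that lies in a bundle $A_k$ corresponds to the arc $k$. A chosen edge at $s$ or $t$ covers only its own path, so it can be replaced by any arc of that path.
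\end{proof}

The conclusion of Corollary~\ref{trees} says that the hypergraph of the arc sets of the paths has the \emph{K\H{o}nig property}. Aharoni \cite[Problem 6.7]{survey} asked whether a hypergraph has this property whenever its finite subhypergraphs do. The answer is negative if edges may be infinite (see \cite{kz}), and Gollin and Heuer \cite[Section 6]{gh} restated the question for hypergraphs with finite edges. The incidence matrices of the hypergraphs in Corollary~\ref{trees} are the $0/1$ network matrices with finite columns. Network matrices are a basic class of totally unimodular matrices \cite[Chapter 19]{schrijver}, and the corollary gives a positive answer for them in every cardinality. When $T$ is a star, it is Aharoni's infinite K\H{o}nig theorem \cite{konig}. We have not found the general case in the literature, even for countable trees.

Total unimodularity alone does not explain the result. For graphs, and hence for stars, optimal matchings exist under any finite set of rational weights \cite{abgs}. For trees this fails.

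\begin{prop}\label{weights}
There is a countable family $\mathcal{Q}$ of paths with at most three arcs in an oriented tree, with weights $1$ and $2$, such that every arc-disjoint subfamily can be turned into another one by exchanging finitely many paths for finitely many paths of larger total weight.
\end{prop}

In the proof of Theorem~\ref{main} we root $T$. Each node tells its parent which edges of their common bundle can be continued, and undertakes to cover the paths through the others. Bowler and Carmesin \cite{bc} pass information in a similar way along trees of matroids, where neighbouring parts share only finitely many elements. Here a message is a subset of an infinite bundle, and it depends on the messages of the children neither monotonically nor continuously. Lemma~\ref{key} shows that consistent messages exist nevertheless. Inside a node we use Theorem~\ref{AB} and Aharoni's waves, described by cuts as in \cite{joo}. The rerouting in Lemma~\ref{maxwave} is in the spirit of Pym's linkage theorem \cite{pym,dt}.

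\section{Main result}

This section proves Theorem~\ref{main}. We may assume that no edge enters $s$ or leaves $t$. We may also assume that no edge goes from $s$ to $t$, because such edges can be added to both $\mathcal{P}$ and $C$ at the end.

Choose a node $x_0$ and attach to it a new pendant arc with empty bundle. The new end of this arc is the root, and ``node'' will always mean an original node. Every node $x$ has a \emph{parent arc} $p(x)$, leading towards the root, and every arc is the parent arc of exactly one node. The other arcs at $x$ are its \emph{child arcs}.

A \emph{selection} is a family $\sigma=(\sigma_k)$, indexed by the arcs, with $\sigma_k\subseteq A_k$. We write $\tau\leq\sigma$ for coordinatewise inclusion, and we take unions and intersections coordinatewise.

For a node $x$ we define a digraph $N_x$. Start with the subdigraph of $D$ induced by $\varphi^{-1}(x)\cup\{s,t\}$, and add a new vertex $z_k$ for each child arc $k$.
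\begin{itemize}
\item If $k$ points to $x$, add an edge $g_k$ from $s$ to $z_k$, and add each $e\in A_k$ as an edge from $z_k$ to $\head(e)$.
\item If $k$ points away from $x$, add each $e\in A_k$ as an edge from $\tail(e)$ to $z_k$, and add an edge $g_k$ from $z_k$ to $t$.
\end{itemize}
We call $g_k$ the \emph{gate} of $k$ and the elements of $A_k$ its \emph{lanes}. Let $N_x(\sigma)$ be obtained from $N_x$ by keeping, for each $k$, only the lanes in $\sigma_k$.

\medskip\noindent\textbf{Convention.} All definitions and statements about a node $x$ are written for the case that $p(x)$ points to $x$. Otherwise they are to be read after reversing all edges and arcs and interchanging $s$ and $t$. With this convention, a child arc is \emph{inward} if it points to $x$ and \emph{outward} otherwise. For $e\in A_{p(x)}$, the vertex $\head(e)$ belongs to $N_x$. A path in $N_x$ from $\head(e)$ to $t$ contains at most one lane, and that lane belongs to an outward arc.

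\subsection*{Waves at a node}

Fix a node $x$ and write $N$ for $N_x$. A \emph{side} is a set $Y\subseteq V(N)$ with $s\in Y$ and $t\notin Y$. The set of edges of $N(\sigma)$ that leave $Y$ is $\out_\sigma(Y)$. For sides $Y\subseteq Z$, a \emph{$(Y,Z)$-linkage} is a set of edge-disjoint paths that start in $Y$, end outside $Z$, and have all their inner vertices in $Z\setminus Y$.

Let $\tau\leq\sigma$ be selections that agree on the inward arcs. A \emph{$(\sigma,\tau)$-wave from $Y$} is a pair $(Z,\mathcal{W})$, where $\mathcal{W}$ is a $(Y,Z)$-linkage in $N(\sigma)$ with $A_{last}(\mathcal{W})=\out_\tau(Z)$. We call $Z$ its side. The wave is \emph{full} if $A_{first}(\mathcal{W})=\out_\sigma(Y)$. A \emph{$\sigma$-wave} is a $(\sigma,\sigma)$-wave. A side $Y$ is \emph{$\sigma$-closed} if every $\sigma$-wave from $Y$ has side $Y$. Clearly $V(N)-t$ is always closed.

\begin{lem}\label{inside}
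If $(Z,\mathcal{W})$ is a $\sigma$-wave from $Y$ and $U\supseteq Y$ is $\sigma$-closed, then $Z\subseteq U$.
\end{lem}

\begin{proof}
Let $g\in\out_\sigma(U\cup Z)$. If $\tail(g)\in U$, take the one-edge path $g$. Otherwise $g\in\out_\sigma(Z)$, and we take the terminal segment, from its last vertex in $U$, of the path in $\mathcal{W}$ ending with $g$. These paths form a $\sigma$-wave from $U$ with side $U\cup Z$.
\end{proof}

\begin{lem}\label{maxwave}
Let $\tau\leq\sigma$ agree on the inward arcs. Let $Y\subseteq U$ be sides with $U$ $\tau$-closed, and let $\mathcal{L}$ be a $(Y,U)$-linkage in $N(\sigma)$ with $A_{last}(\mathcal{L})\subseteq\out_\tau(U)$. Then there is a $(\sigma,\tau)$-wave $(Z,\mathcal{W})$ from $Y$ such that $Z\subseteq U$, $Z$ is $\tau$-closed, and $A_{first}(\mathcal{L})\subseteq A_{first}(\mathcal{W})$.
\end{lem}

\begin{proof}
For a path $W$, let $\ell(W)$ be the number of edges that remain after deleting the longest initial segment that $W$ shares with a path in $\mathcal{L}$. Consider the $(\sigma,\tau)$-waves $(Z,\mathcal{W})$ from $Y$ with $Z\subseteq U$. The single edges in $\out_\tau(Y)$ form one. Write $W_g$ for the path of $\mathcal{W}$ that ends with $g$. Put $(Z,\mathcal{W})\preceq(Z',\mathcal{W}')$ if $Z\subseteq Z'$ and, for every $g\in\out_\tau(Z)\cap\out_\tau(Z')$, either $W'_g=W_g$ or $\ell(W'_g)<\ell(W_g)$. This is a partial order.

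Given a nonempty chain, let $Z^*$ be the union of its sides. Each $g\in\out_\tau(Z^*)$ leaves the sides of all sufficiently large members, and $W_g$ is eventually constant since $\ell$ takes values in $\omega$. These eventual paths form an upper bound with side $Z^*$. By Zorn's Lemma there is a maximal wave $(Z,\mathcal{W})$.

Let $(Z',\mathcal{W}')$ be a $\tau$-wave from $Z$. Then $Z'\subseteq U$ by Lemma~\ref{inside}. Extend each path of $\mathcal{W}'$ backwards along the path of $\mathcal{W}$ that ends with its first edge. The result is a wave from $Y$ in which $W_g$ is unchanged whenever $g$ leaves both $Z$ and $Z'$. Maximality gives $Z'=Z$, so $Z$ is $\tau$-closed.

Suppose that the first edge of some $L\in\mathcal{L}$ is not in $A_{first}(\mathcal{W})$. Let $h$ be the first edge of $L$ that lies in $A(\mathcal{W})$ or leaves $Z$.

Assume first that $h$ lies on $W\in\mathcal{W}$. Follow $L$ until it first meets the part of $W$ from $\head(h)$ on, and then follow $W$. The resulting path $W'$ has the same last edge as $W$ and can replace it in $\mathcal{W}$. The paths in $\mathcal{L}$ are edge-disjoint and $W$ does not begin with the first edge of $L$. Hence $h$ and all later edges of $W$ are counted in $\ell(W)$, and $\ell(W')<\ell(W)$. This contradicts maximality.

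Otherwise $h$ leaves $Z$ but is not in $\out_\tau(Z)$. Then $h$ is a lane of an outward arc $k$, and its head is $z_k\notin Z$. As $h$ is not in $N(\tau)$, it is not the last edge of $L$, so $z_k\in U$. Discard the paths of $\mathcal{W}$ that end at $z_k$, and add the path that follows $L$ up to $z_k$ and then uses $g_k$. This is a larger wave, with side $Z+z_k$, again a contradiction.
\end{proof}

Apply Lemma~\ref{maxwave} with $\tau=\sigma$, $U=V(N)-t$ and $\mathcal{L}=\varnothing$. We get a $\sigma$-wave from $Y$ whose side is $\sigma$-closed. By Lemma~\ref{inside} this is the smallest $\sigma$-closed side containing $Y$. We denote it by $\cl_\sigma(Y)$.

A \emph{$\sigma$-fan from $Y$} is a $(Y,V(N)-t)$-linkage $\mathcal{F}$ in $N(\sigma)$ with $A_{first}(\mathcal{F})=\out_\sigma(Y)$. A \emph{spare path} for $\mathcal{F}$ is a path in $N(\sigma)$ that ends at $t$, avoids $Y$, and is edge-disjoint from $\mathcal{F}$.

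\begin{lem}\label{fan}
If $Y$ is $\sigma$-closed, then there is a $\sigma$-fan from $Y$. For every vertex $v\notin Y$ there is one with a spare path starting at $v$.
\end{lem}

\begin{proof}
Delete from $N(\sigma)$ the edges with head in $Y$, identify $Y$ with $s$, and apply Theorem~\ref{AB}. We obtain a path-system $\mathcal{F}$ and a side $Z\supseteq Y$ such that the initial segments of the paths, up to the edges leaving $Z$, form a $\sigma$-wave from $Y$. Hence $Z=Y$ and $\mathcal{F}$ is a fan.

Reverse the edges of $A(\mathcal{F})$ in $N(\sigma)$, and let $R$ be the set of vertices that are then reachable from $v$ by paths avoiding $Y$. Suppose that $t\notin R$. In $N(\sigma)$, every edge leaving $Y\cup R$ is in $A(\mathcal{F})$, and no edge of $A(\mathcal{F})$ enters $Y\cup R$. So initial segments of the paths in $\mathcal{F}$ form a $\sigma$-wave from $Y$ with side $Y\cup R\neq Y$, a contradiction.

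Thus there is an augmenting path from $v$ to $t$ that avoids $Y$. It shares edges with finitely many paths of $\mathcal{F}$. The symmetric difference of its edge set with theirs contains edge-disjoint paths to $t$, one starting at $v$ and one starting with each of their first edges.
\end{proof}

\begin{obs}\label{truncate}
If $Y\subseteq Z$ are sides and $Y$ is $\sigma$-closed, then $N(\sigma)$ contains a $(Y,Z)$-linkage whose set of first edges is $\out_\sigma(Y)$. Indeed, stop each path of a fan from $Y$ at its first edge leaving $Z$.
\end{obs}

\subsection*{Shrinking the bundles}

A \emph{schedule} is a possibly empty sequence $\Sch=\langle(\sigma^i,\tau^i):i<\theta\rangle$ of pairs of selections such that $\sigma^i\geq\tau^i$ for all $i$, and $\tau^i\geq\sigma^j$ whenever $i<j$. At a node $x$, let $\hat\tau^i$ agree with $\sigma^i$ on the inward arcs and with $\tau^i$ elsewhere. A \emph{run} of $\Sch$ at $x$ is a sequence of sides $\langle Y_i:i\leq\theta\rangle$ such that
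\begin{itemize}
\item $Y_0=\{s\}$, and $Y_i=\bigcup_{j<i}Y_j$ for limit $i$;
\item $Y_{i+1}$ is $\hat\tau^i$-closed and is the side of a full $(\sigma^i,\hat\tau^i)$-wave from $\cl_{\sigma^i}(Y_i)$.
\end{itemize}
We call $Y_\theta$ an \emph{outcome} of $\Sch$ at $x$. If $\sigma^i=\tau^i$, the second condition just says that $Y_{i+1}=\cl_{\sigma^i}(Y_i)$.

\begin{lem}\label{dominate}
Every schedule has a run at $x$. If $\Sch'$ is a subsequence of $\Sch$, then every outcome of $\Sch$ at $x$ contains an outcome of $\Sch'$ at $x$.
\end{lem}

\begin{proof}
For a successor step of a run, apply Lemma~\ref{maxwave} with $U=V(N)-t$, taking as $\mathcal{L}$ a $\sigma^i$-fan from $\cl_{\sigma^i}(Y_i)$. This gives existence.

Now let $\langle Y_i\rangle$ be a run of $\Sch$. We build a run of $\Sch'$ recursively inside it. Suppose that the next pair of $\Sch'$ is $(\sigma^i,\tau^i)$ and that the current side $Y'$ satisfies $Y'\subseteq Y_i$. Then $\cl_{\sigma^i}(Y')\subseteq\cl_{\sigma^i}(Y_i)$. Take a linkage between these two sides as in Observation~\ref{truncate}, and continue its paths along the full wave that leads to $Y_{i+1}$. Use the resulting linkage as $\mathcal{L}$ in Lemma~\ref{maxwave}, with $U=Y_{i+1}$. This gives a next side contained in $Y_{i+1}$. The inclusion is preserved at limit steps.
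\end{proof}

Define a selection $\Psi(\Sch)$ by
\[
\Psi(\Sch)_{p(x)}:=\{e\in A_{p(x)}:\ \head(e)\notin Z\text{ for some outcome $Z$ of $\Sch$ at $x$}\}.
\]
By Lemma~\ref{dominate},
\begin{equation}\label{mono}
\Psi(\Sch)\leq\Psi(\Sch')\quad\text{whenever $\Sch'$ is a subsequence of $\Sch$.}
\end{equation}

The waves of a run live in different networks. The next lemma realizes them in a single one, by freezing each child arc at a suitable moment.

\begin{lem}\label{freeze}
Let $\Sch=\langle(\sigma^i,\tau^i):i<\theta\rangle$ end with a pair $(\tau,\tau)$, and let $Z$ be an outcome of $\Sch$ at $x$. Then $Z$ is $\tau$-closed, and there are sets $\pi_k\subseteq A_k$ for the child arcs $k$ such that
\begin{enumerate}
\item each $\pi_k$ equals $\sigma^i_k$ for some $i$, and $\pi_k=\tau_k$ if $z_k\notin Z$;
\item $\out_\pi(Z)=\out_\tau(Z)$;
\item there is a $\pi$-wave from $\{s\}$ with side $Z$.
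\end{enumerate}
\end{lem}

\begin{proof}
The last step of the run shows that $Z$ is $\tau$-closed. Split each step into two, from $Y_i$ to $\cl_{\sigma^i}(Y_i)$ and from there to $Y_{i+1}$. We obtain a continuous increasing sequence of sides $Z_j$ from $\{s\}$ to $Z$, a decreasing sequence of selections $\bar\sigma^j$ taken from the $\sigma^i$, and $(Z_j,Z_{j+1})$-linkages $\mathcal{W}_j$ in $N(\bar\sigma^j)$. They have the following property.
\begin{itemize}
\item[$(*)$] An edge leaving $Z_{j+1}$ is in $A_{last}(\mathcal{W}_j)$ if it belongs to $N(\tau)$, or belongs to $N(\bar\sigma^{j'})$ for some $j'>j$, or is a lane in $\bar\sigma^j_k$ for an inward arc $k$.
\end{itemize}
Call $Z_{j+1}\setminus Z_j$ the $j$th \emph{layer}. The layers partition $Z-s$.

Let $g\in\out_\tau(Z)$. If $\tail(g)$ is in layer $j$, then by $(*)$ some path of $\mathcal{W}_j$ ends with $g$. The first edge of this path has its tail at $s$ or in an earlier layer. In the latter case we apply $(*)$ to it and continue backwards. After finitely many steps we have a path from $s$ ending with $g$. Let $\mathcal{W}$ be the set of these paths, including the one-edge paths $g$ with $\tail(g)=s$. If an edge of such a path has its head in layer $j$, then the next edge is its successor in $\mathcal{W}_j$. So every edge determines the rest of the path, and the paths in $\mathcal{W}$ are edge-disjoint.

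If no lane of $k$ with head in $Z$ is in $A(\mathcal{W})$, put $\pi_k:=\tau_k$. This covers the case $z_k\notin Z$. Otherwise $z_k\in Z$, and exactly one lane $f$ of $k$ is in $A(\mathcal{W})$, because every path of $\mathcal{W}$ through $z_k$ uses $g_k$. Put $\pi_k:=\bar\sigma^j_k$, where $j$ is the layer of $\head(f)$. Then $f\in\pi_k$. Hence (1) holds and $\mathcal{W}$ lies in $N(\pi)$.

For (2), it suffices to show that in the second case no lane in $\pi_k$ leaves $Z$. This is clear if $k$ is outward. Let $k$ be inward, and let $j'\leq j$ be the layer of $z_k$. The edges $g_k$ and $f$ lie on one path of $\mathcal{W}_{j'}$. By $(*)$, any lane in $\bar\sigma^{j'}_k$ that leaves $Z_{j'+1}$ lies on a path of $\mathcal{W}_{j'}$ through $g_k$, and so equals $f$. Since $\pi_k\subseteq\bar\sigma^{j'}_k$ and $\head(f)\in Z$, we obtain (2). Now $(Z,\mathcal{W})$ witnesses (3).
\end{proof}

\subsection*{Consistent messages}

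A \emph{ranking} of an arc $k$ is a function $F$ from a subset $\dom(F)$ of $A_k$ to $\omega$. The domain is the set of lanes that can be continued, and the values will guarantee that continuations are finite.

Let $F$ be a ranking of $p(x)$. A \emph{request} is an element $e\in\dom(F)$ or the symbol $\bot$. An \emph{$(F,e)$-solution} at $x$ consists of rankings $F_k$ of the child arcs, a side $Z$, a system $\mathcal{P}$ of edge-disjoint $s\rightarrow t$ paths in $N_x(\pi)$, where $\pi_k:=\dom(F_k)$, and, if $e\neq\bot$, a path $P_0$. We require the following.
\begin{enumerate}
\item[(S1)] We have $\out_\pi(Z)\subseteq A(\mathcal{P})$, and each path in $\mathcal{P}$ leaves $Z$ exactly once.
\item[(S2)] We have $\head(f)\in Z$ for all $f\in A_{p(x)}\setminus\dom(F)$.
\item[(S3)] If $e\neq\bot$, then $P_0$ is a $\head(e)\rightarrow t$ path in $N_x(\pi)$ that is edge-disjoint from $\mathcal{P}$. If $P_0$ contains a lane $f\in A_k$, then $F_k(f)<F(e)$.
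\end{enumerate}

\begin{obs}\label{join}
In the setting of Lemma~\ref{freeze}, take any $\tau$-fan from $Z$. By (1) and (2), the fan and any spare path for it lie in $N_x(\pi)$. Continuing the wave in (3) along the fan gives a system $\mathcal{P}$ that satisfies (S1) and is edge-disjoint from the spare path.
\end{obs}

We define sets $\mathcal{R}_\beta(k)$ of rankings of $k$, for all arcs simultaneously. Let $\mathcal{R}_0(k)$ contain all rankings, and take intersections at limit ordinals. Put $F\in\mathcal{R}_{\beta+1}(p(x))$ if for every request $e$ there is an $(F,e)$-solution at $x$ with $F_k\in\mathcal{R}_\beta(k)$ for all child arcs $k$. The successor operation is monotone, so $\mathcal{R}_\beta(k)$ decreases with $\beta$.

A selection $\sigma$ \emph{has level $\beta$} if each $\sigma_k$ is the domain of a member of $\mathcal{R}_\beta(k)$. It then has all smaller levels too. A schedule $\langle(\sigma^i,\tau^i)\rangle$ has level $\beta$ if every $\sigma^i$ does. Nothing is required of the $\tau^i$.

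\begin{obs}\label{union}
The union of a nonempty set of selections of level $\beta$ has level $\beta$. Indeed, let $F$ be the pointwise minimum of a nonempty set of rankings, defined on the union of their domains. If $F'$ is one of them, then an $(F',e)$-solution is an $(F,e)$-solution whenever $e=\bot$ or $F'(e)=F(e)$. By induction on $\beta$, each $\mathcal{R}_\beta(k)$ is closed under such minima.
\end{obs}

\begin{lem}\label{step}
If $\Sch$ has level $\beta$ and ends with a pair $(\tau,\tau)$, then $\Psi(\Sch)$ has level $\beta+1$.
\end{lem}

\begin{proof}
Fix $x$. We define a ranking $F$ with domain $\Psi(\Sch)_{p(x)}$. Given $e$ in this set, choose an outcome $Z$ with $\head(e)\notin Z$. By Lemma~\ref{fan} there is a $\tau$-fan from $Z$ with a spare path $P_0$ starting at $\head(e)$. Take $\pi$ and $\mathcal{P}$ from Lemma~\ref{freeze} and Observation~\ref{join}, and choose $F_k\in\mathcal{R}_\beta(k)$ with domain $\pi_k$. Let $F(e)$ be large enough for (S3). Every outcome satisfies (S2) by the definition of $\Psi$, so we have an $(F,e)$-solution. For the request $\bot$, use any outcome and any fan.
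\end{proof}

\begin{lem}\label{key}
Let $\Sch=\langle(\sigma^i,\tau^i):i<\theta\rangle$ be a schedule of level $\beta$. Let $\eta$ be a selection with $\Psi(\Sch)\leq\eta$ and $\eta\leq\tau^i$ for all $i$. Then some selection $\sigma\leq\eta$ has level $\beta$.
\end{lem}

\begin{proof}
We use induction on the level. For level $0$ take $\sigma=\eta$. If $\Sch$ has level $\beta+1$, the induction hypothesis gives $\tau\leq\eta$ of level $\beta$. Then $\Psi(\Sch\cat(\tau,\tau))$ has level $\beta+1$ by Lemma~\ref{step}, and it is at most $\eta$ by \eqref{mono}.

Let $\Sch$ have level $\lambda$, a limit ordinal. By recursion on $\gamma$ we construct strictly decreasing selections $\eta^\gamma$, and schedules $\Sch_{\gamma,\beta}$ for $\beta<\lambda$, such that
\begin{enumerate}
\item[(a)] $\Sch_{\gamma,\beta}$ has level $\beta$, and every selection occurring in it is at least $\eta^\gamma$;
\item[(b)] $\Sch_{\gamma,\beta'}$ is a subsequence of $\Sch_{\gamma,\beta}$ whenever $\beta\leq\beta'<\lambda$;
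\item[(c)] $\Psi(\Sch_{\gamma,\beta})\leq\eta^\gamma$.
\end{enumerate}
The recursion will stop only when some $\eta^\gamma$ has level $\lambda$. The selections form a set, so it must stop, and this proves the lemma.

Start with $\eta^0:=\eta$ and $\Sch_{0,\beta}:=\Sch$. At a successor step we will append a block to each schedule, the block for $\beta'$ being a subsequence of the block for $\beta$ when $\beta\leq\beta'$. This maintains (b). At a limit step we take the intersection of the selections and, for each $\beta$, the union of the schedules. Then (c) follows from \eqref{mono}.

Suppose that stage $\gamma$ is complete. By the induction hypothesis and Observation~\ref{union}, for each $\beta<\lambda$ there is a largest selection $\mu^\beta\leq\eta^\gamma$ of level $\beta$. These decrease with $\beta$.

\medskip\noindent\emph{Case 1: some $\mu^\beta$ differs from $\eta^\gamma$.} Put
\[
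\eta^{\gamma+1}:=\bigcap_{\beta<\lambda}\mu^\beta,\qquad
\Sch_{\gamma+1,\beta}:=\Sch_{\gamma,\beta}\cat\langle(\mu^{\beta'},\mu^{\beta'}):\beta\leq\beta'<\lambda\rangle .
\]
Only (c) needs proof. Let $\beta\leq\beta'<\lambda$. The selection $\Psi(\Sch_{\gamma,\beta'}\cat(\mu^{\beta'},\mu^{\beta'}))$ has level $\beta'$ by Lemma~\ref{step}, and it is at most $\eta^\gamma$ by \eqref{mono} and (c). Hence it is at most $\mu^{\beta'}$. Its schedule is a subsequence of $\Sch_{\gamma+1,\beta}$, so $\Psi(\Sch_{\gamma+1,\beta})\leq\mu^{\beta'}$. As $\beta'$ can be arbitrarily large below $\lambda$, (c) follows.

\medskip\noindent\emph{Case 2: $\sigma:=\eta^\gamma$ has level $\beta$ for every $\beta<\lambda$.} The rankings that witness this may depend on $\beta$, so we are not yet done. Put $\mathfrak{T}_\beta:=\Sch_{\gamma,\beta}\cat(\sigma,\sigma)$. This schedule has level $\beta$, and $\Psi(\mathfrak{T}_\beta)\leq\sigma$.

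By recursion on $n<\omega$, for all nodes $x$ at once, call $e\in A_{p(x)}$ \emph{$n$-good} if there are
\begin{itemize}
\item an ordinal $\beta<\lambda$ and an outcome $Z$ of $\mathfrak{T}_\beta$ at $x$ with $\head(e)\notin Z$, and
\item a $\sigma$-fan from $Z$ with a spare path starting at $\head(e)$ whose lane, if it has one, is $m$-good for some $m<n$.
\end{itemize}
Let $\tau$ be the selection of the edges that are $n$-good for some $n$, and let $\rho(e)$ be the least such $n$. Since $\Psi(\mathfrak{T}_\beta)\leq\sigma$ for all $\beta$, we have $\tau\leq\sigma$.

\begin{claim}\label{c1}
$\Psi(\Sch_{\gamma,\beta}\cat(\sigma,\tau))\leq\tau$ for every $\beta<\lambda$.
\end{claim}

Let $Z$ be an outcome of this schedule at $x$, and let $e\in A_{p(x)}$ with $\head(e)\notin Z$. By the definition of a run, $Z$ is $\hat\tau$-closed and is the side of a full $(\sigma,\hat\tau)$-wave from an outcome $Y$ of $\mathfrak{T}_\beta$. Lemma~\ref{fan} gives a $\hat\tau$-fan from $Z$ with a spare path $P_0$ starting at $\head(e)$. Continuing the full wave along this fan gives a $\sigma$-fan from $Y$, for which $P_0$ is still spare. A lane on $P_0$ belongs to an outward arc $k$, so it is in $\hat\tau_k=\tau_k$. Hence $e$ is $n$-good for some $n$, which proves the claim.

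\begin{claim}\label{c2}
If $\tau=\sigma$, then $\sigma$ has level $\lambda$.
\end{claim}

Let $\rho_k$ be the restriction of $\rho$ to $\sigma_k$. We show by induction on $\delta\leq\lambda$ that $\rho_k\in\mathcal{R}_\delta(k)$ for all $k$. Only the step from $\delta<\lambda$ to $\delta+1$ needs an argument.

Let $e\in\sigma_{p(x)}$, and let $\beta$, $Z$, the fan $\mathcal{F}$ and the spare path $P_0$ witness that $e$ is $\rho(e)$-good. Put $\beta':=\max\{\beta,\delta\}$. By (b) and Lemma~\ref{dominate}, the schedule $\mathfrak{T}_{\beta'}$ has an outcome $Z'\subseteq Z$, which is $\sigma$-closed. Take a $(Z',Z)$-linkage as in Observation~\ref{truncate} and continue its paths along $\mathcal{F}$. This gives a $\sigma$-fan from $Z'$ for which $P_0$ is spare.

Apply Lemma~\ref{freeze} and Observation~\ref{join} to $\mathfrak{T}_{\beta'}$, $Z'$ and this fan. If $z_k\notin Z'$, then $\pi_k=\sigma_k$, and we put $F_k:=\rho_k$, which is in $\mathcal{R}_\delta(k)$ by induction. Otherwise we choose any $F_k\in\mathcal{R}_\delta(k)$ with domain $\pi_k$. This is possible because $\mathfrak{T}_{\beta'}$ has level $\delta$. Now (S2) holds since $\Psi(\mathfrak{T}_{\beta'})\leq\sigma$. Also (S3) holds, since $P_0$ avoids $Z'$ and its lane has smaller $\rho$-value than $e$. So we have a $(\rho_{p(x)},e)$-solution. For the request $\bot$, use any outcome of $\mathfrak{T}_\delta$ and any fan. This proves the claim.

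\medskip
If $\tau=\sigma$, we stop by Claim~\ref{c2}. Otherwise we put $\eta^{\gamma+1}:=\tau$ and $\Sch_{\gamma+1,\beta}:=\Sch_{\gamma,\beta}\cat(\sigma,\tau)$. Then (a) and (b) are clear, and (c) is Claim~\ref{c1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{key}, applied to the empty schedule and $\eta=(A_k)$, shows that $\mathcal{R}_\beta(k)\neq\varnothing$ for all $\beta$ and $k$. Choose $\beta$ with $\mathcal{R}_\beta(k)=\mathcal{R}_{\beta+1}(k)$ for all $k$, and write $\mathcal{R}(k)$ for these sets.

Working away from the root, we assign to each node $x$ a ranking $F^x\in\mathcal{R}(p(x))$ and a request $e^x$. For $x_0$ we take the empty ranking, the only ranking of its parent arc, and the request $\bot$. Given $F^x$ and $e^x$, choose an $(F^x,e^x)$-solution with $F_k\in\mathcal{R}(k)$ for all child arcs $k$. Denote its parts by $Z^x$, $\mathcal{P}^x$ and $P_0^x$. Let $k=p(y)$ be a child arc of $x$. The paths of the solution use at most one lane of $k$, because each path through $z_k$ uses $g_k$. Let $e^y$ be this lane, or $\bot$ if there is none, and put $F^y:=F_k$.

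Take a node $x$ and a path $P\in\mathcal{P}^x$. If $P$ ends with a lane $e^y$ and a gate, replace the gate by $P_0^y$. If the new path again ends with a lane and a gate, repeat. By (S3) the ranks of these lanes strictly decrease, so the process stops. Treat the beginning of $P$ in the same way. We obtain an $s\rightarrow t$ path $P^*$ in $D$. Let $\mathcal{P}$ consist of all these paths, for all nodes $x$.

By induction on the distance from the root, each $P_0^y$ is used in exactly one of them. Hence they are edge-disjoint and use at most one edge from each bundle. From $P^*$ we put into $C$ the edge of $P$ that leaves $Z^x$. If this is a gate $g_k$, we take the lane of $k$ on $P$ instead.

Suppose that an $s\rightarrow t$ path $Q$ of $D$ avoids $\spn(C)$. Its image under $\varphi$ is a path in $T$. We claim that if $Q$ contains $f\in A_{p(y)}$, then $f\in\dom(F^y)$. We use induction, starting with the arcs of the image that are farthest from the root.

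By symmetry let $p(y)$ point to $y$. After $f$, the path $Q$ runs in $\varphi^{-1}(y)$, and then either goes to $t$ or uses a lane $f'$ of an outward child arc $k'$ of $y$. In the second case $f'\in\dom(F_{k'})$ by induction, and we append $g_{k'}$. In both cases we get a $\head(f)\rightarrow t$ path in the network of the solution at $y$. None of its edges leaves $Z^y$, since otherwise $Q$ would meet $\spn(C)$ by (S1). So $\head(f)\notin Z^y$, and (S2) gives the claim.

Finally, let $x$ be the node of the image of $Q$ that is nearest to the root. By the claim, the part of $Q$ in $\varphi^{-1}(x)$, with the adjacent edges and the corresponding gates, is an $s\rightarrow t$ path in the network of the solution at $x$. Again none of its edges leaves $Z^x$, which is impossible.
\end{proof}

\section{Open problems}

We first show that the paths cannot be given weights. Ahlswede and Khachatrian \cite{ak}, and Hollom and Randall Shaw \cite{hr}, constructed hypergraphs in which every matching has a finite improvement. Like the latter, we simulate large edges by small ones. The point here is that the incidence matrix remains totally unimodular.

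\begin{proof}[Proof of Proposition~\ref{weights}]
Take a directed ray $x_0x_1x_2\dots$, and let $v_i$ be the arc from $x_{i-1}$ to $x_i$. For $n\geq1$ and $0\leq i\leq n$, attach a pendant arc $a_{i,n}$ pointing to $x_i$ and a pendant arc $b_{i,n}$ pointing away from $x_i$. Let $\mathcal{Q}$ consist of the paths
\[
Q_{i,n}=a_{i,n}b_{i,n}\ \text{ of weight }1\quad(0\leq i\leq n),\qquad
P_{i,n}=a_{i-1,n}v_ib_{i,n}\ \text{ of weight }2\quad(1\leq i\leq n).
\]
Thus $P_{i,n}$ shares arcs exactly with $Q_{i-1,n}$, $Q_{i,n}$ and the other paths $P_{i,n'}$.

Let $\mathcal{P}\subseteq\mathcal{Q}$ be arc-disjoint. We may assume that no path can be added to it. A \emph{block} is a maximal nonempty interval $I$ of integers for which there is an $n$ with $P_{i,n}\in\mathcal{P}$ for all $i\in I$. The blocks are finite and pairwise disjoint. We \emph{dissolve} a block by replacing its paths with the $|I|+1$ paths $Q_{i,n}$ that they meet. This lowers the weight by $|I|-1$.

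Choose $m\geq2$ such that no block contains both $m$ and $m+1$, and $\{1,\dots,m\}$ is not a block. Dissolving all the blocks in $\{1,\dots,m\}$ costs at most $m-2$. Pick $n\geq m$ with $P_{m+1,n}\notin\mathcal{P}$. The family now contains $Q_{0,n},\dots,Q_{m,n}$, and replacing these by $P_{1,n},\dots,P_{m,n}$ gains $m-1$.
\end{proof}

A packing that satisfies complementary slackness with a fractional cover has no finite improvement. So the duality theorem for totally unimodular linear programs does not extend to infinite matrices in this form, even with at most three ones in each column and weights in $\{1,2\}$.

We leave three questions open. First, does Theorem~\ref{main} hold when the bundles have arbitrary finite capacities? A message would then be a matroid rather than a set, and we have no substitute for Observation~\ref{union}. Arbitrary matroids on the bundles cannot be allowed, since three consecutive bundles would encode the intersection of three matroids.

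Second, our theorem does not contain the theorem of \cite{joo}. We do not know whether the constraints on the bundles can be combined with finitary matroid constraints at the vertices.

Third, we have answered Aharoni's question only for network matrices. Does every totally unimodular hypergraph with finite edges, or even every balanced one, have the K\H{o}nig property? By Proposition~\ref{weights}, a proof would have to use that all edges have the same weight.

\end{document}
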